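\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{titlepage}
\title{Custodial Top-Bottom Color and a Higgs Boson at $m_t/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Top seesaw models are briefly reviewed, and a new version of Top-Bottom Color is proposed. As in the original scenario, all new quarks are weak doublets and the tilting is non-abelian. Here the doublets form a top sector and a bottom sector that share one custodially symmetric Nambu--Jona-Lasinio (NJL) condensate. We find the global minimum of the potential at leading order in $1/N_c$, in the NJL logarithm and in the electroweak couplings. The Higgs is a pseudo-Goldstone boson. In the minimal model no parameter is left to adjust its mass: $m_h\approx m_t/\sqrt2$ at the scale of the new quarks, which corresponds to about $130$~GeV. In the same approximation the earlier pseudo-Goldstone seesaw models give $\sqrt2\,m_t$ or $2m_t$, unless a further parameter is adjusted. The bottom mass needs no fine tuning, and both $Zb\bar b$ couplings are protected. The tilt that fixes $m_h$ also cancels most of the top sector's contribution to $T$. An \textit{addendum} states the limitations: one four-fermion operator is postulated, higher orders can shift $m_h$ substantially, and the top Yukawa coupling remains an input.
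\end{abstract}
\end{titlepage}

\section{Introduction: top seesaw models before and after the Higgs discovery - a short overview}

In Top-mode models \cite{topmode,BHL} an NJL interaction at a scale $\Lambda$ binds the Higgs doublet out of third generation quarks. Topcolor \cite{topc} derives this interaction from coloron exchange. For $\Lambda$ near $10$~TeV, the electroweak scale $v=246$~GeV requires a dynamical mass $m_1\approx600$~GeV. A seesaw with vector-like quarks then lowers the top mass to its observed value. These quarks may be weak singlets \cite{singlet} or weak doublets \cite{HTY}.

Popovic's Top-Bottom Color \cite{pop1,pop2} uses one vector-like doublet for both top and bottom, with mass matrices
\be
\begin{pmatrix} m_1&m_p\\0&m_q\end{pmatrix},\qquad
\begin{pmatrix} m_2&m_p\\0&m_q\end{pmatrix}.
\ee
The dynamical masses $m_1$ and $m_2$ are split by an extra $SU(3)$, so no strong $U(1)$ is needed. The scenario has three difficulties. Its Higgs boson is a radial mode, with leading order mass $2m_1>1$~TeV. The bottom channel must be tuned to criticality separately. Finally, the $T$ parameter pushes the new quarks above $5$~TeV.

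After 2012 it was found that the Higgs can be a pseudo-Goldstone boson of the singlet seesaw \cite{CDG,TMP}. At large $N_c$, Eq.~(2.25) of Cheng, Dobrescu and Gu \cite{CDG} reads
\be\label{cdg}
m_h^2=\frac{2m_t^2}{1+2m_{t'}^2/M_{H^\pm}^2}\,,
\ee
where $t'$ is the new quark and the scalar mass $M_{H^\pm}$ is free. The $T$ parameter requires a chiral symmetry breaking scale $f$ above $3.5$~TeV. Cheng and Gu \cite{CG} lowered $f$ with a custodial symmetry. At large $N_c$ and in the custodial limit, their Eq.~(3.30) reads
\be\label{cg}
m_h^2=4m_t^2-m_X^2v^2/f^2 ,
\ee
where $m_X$ is the mass of a quark of charge $5/3$. The measured masses, run up to $2$~TeV, satisfy $m_h^2\approx0.50\,m_t^2$. The second term of (\ref{cg}) must therefore cancel seven eighths of the first.

The Higgs mass is likewise fitted in the related models \cite{TMP,GPR}. The models (\ref{cdg}) and (\ref{cg}) also leave out the bottom mass. Ref.~\cite{CG} observes that a custodial top-bottom seesaw with singlets conflicts with the $Zb\bar b$ data. A different approach, based on extended bound state wave functions, has been proposed by Hill \cite{redux}; its minimal version omits $b_R$ from the dynamics.

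We show that the ingredients of Top-Bottom Color, arranged differently, replace (\ref{cdg}) and (\ref{cg}) by $m_h^2\approx m_t^2/2$ and generate the bottom mass as well. To our knowledge, no earlier seesaw model fixes this ratio near its observed value.

\section{Custodial Top-Bottom Color and Weak-Bidoublets Seesaw}

We add to the standard model (SM) quarks $q_L=(t,b)_L$, $t_R$ and $b_R$ two vector-like bidoublets,\footnote{Several ingredients are borrowed. The doublet seesaw is due to \cite{HTY,pop2}, and the tilting by extra $SU(3)$ groups to \cite{pop1,pop2}. The bidoublet assignments and their protection of $Zb\bar b$ come from \cite{zbb}. Real NJL channels with $SO(5)$ symmetry were used in \cite{CG,GPR}. Sharing one condensate among many flavors was used in \cite{ACDH} to lower the top Yukawa coupling. What is new here is the model (\ref{L}), its solution, and the resulting relations for $m_h$ and $T$.} transforming under $SU(3)_{QCD}\otimes SU(2)_W\otimes U(1)_Y$ as
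\be
Q^t_{L,R}:\ (3,2,\tfrac16)\oplus(3,2,\tfrac76);\qquad
Q^b_{L,R}:\ (3,2,-\tfrac56)\oplus(3,2,\tfrac16).
\ee
Each is a vector of $SO(4)=SU(2)_W\otimes SU(2)_R$. The fields $\Psi^t_R=(Q^t_R,t_R)$ and $\Psi^b_R=(Q^b_R,b_R)$ are vectors of $SO(5)$. The weak generators $t^a$ and $J=2T_R^3$ are imaginary antisymmetric matrices. Both $t^3$ and $J$ act in the planes $(12)$ and $(34)$, and $t^1$ acts in the planes $(14)$ and $(23)$. The projectors $P_{t,b}=(1\mp J)/2$ select the doublets of hypercharge $1/6$.

We write the NJL interaction with a real $4\times5$ auxiliary field $\Phi=(\sigma,H)$. Here $\sigma$ is a $4\times4$ matrix, and the column $H$ is the Higgs doublet. With $\sigma_\pm=(\sigma\pm J\sigma J)/2$ and $|A|^2=\Tr AA^\dagger$, the model is
\begin{align}
\mathcal L={}&-\sum_{\alpha=t,b}\Big(\bar Q^\alpha_L\Phi\Psi^\alpha_R+\mu_\alpha\,\bar q_LP_\alpha Q^\alpha_R+m_0\,\bar Q^\alpha_LQ^\alpha_R+h.c.\Big)\nonumber\\
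&-\frac{|H|^2}{G}-\frac{|\sigma_+|^2}{G_+}-\frac{|\sigma_-|^2}{G_-}\,. \label{L}
\end{align}
For $G_\pm=G$ the interaction has the symmetry $SO(4)_L\otimes SO(5)_R$. The \textit{minimal model} has
\be\label{min}
G_-=G,\qquad G_+>G,\qquad m_0\to0^+ .
\ee
Its only tilt is an extra attraction between doublets of equal $J$. We derive this form from precoloron exchange below. A small $m_0$ is natural, since $m_0=0$ restores the symmetry $Q_L\to-Q_L$, $\Phi\to-\Phi$.

\medskip\noindent\textit{The vacuum.} For quarks with mass matrix $\cM$, the fermion loop induces \cite{BHL}
\be
\kappa\,\Tr\big[D_\nu\cM^\dagger D^\nu\cM-(\cM^\dagger\cM)^2\big]+\frac{N_c\Lambda^2}{8\pi^2}\Tr\cM^\dagger\cM,\qquad
\kappa=\frac{N_c\ell}{16\pi^2}.
\ee
Here $\ell=\ln(\Lambda^2/M^2)$, and $M$ is the heavy quark mass. We keep only these leading terms, and absorb $m_0$ by a shift of $\sigma$. Since $\sigma^T\sigma$ is symmetric and $J$ is antisymmetric, $\Tr\sigma P_\alpha\sigma^T=|\sigma|^2/2$. Hence
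\be
\Tr(\cM^\dagger\cM)^2=2\,\Tr(\Phi\Phi^T)^2+\mu^2|\sigma|^2+\text{const},\qquad \mu^2=\mu_t^2+\mu_b^2 .
\ee
The effective lagrangian is therefore $2\kappa\,(|D\Phi|^2-U)$, with
\be\label{U}
U=\Tr(\Phi\Phi^T-M^2)^2+k_+|\sigma_+|^2+k_-|\sigma_-|^2-2C\,\Tr\sigma ,
\ee
\be\label{k}
M^2=\frac1{4\kappa}\Big(\frac{N_c\Lambda^2}{4\pi^2}-\frac1G\Big),\quad
k_\pm=\frac{\mu^2}2-\frac1{2\kappa}\Big(\frac1G-\frac1{G_\pm}\Big),\quad
C=\frac{m_0}{2\kappa G_+}.
\ee
We take $G$ supercritical, $C\ge0$ and $k_-\ge k_+$.

The global minimum over all twenty fields can be found exactly. Let $\sigma_1\ge\dots\ge\sigma_4\ge0$ be the singular values of $\sigma$, and let $w=|H|$. Then
\begin{gather}
\Tr\sigma\le\textstyle\sum_i\sigma_i,\qquad H^T\sigma\sigma^TH\ge\sigma_4^2w^2,\label{in1}\\
2|\sigma_-|^2=|\sigma|^2-\Tr(\sigma^TJ\sigma J)\ge(\sigma_1-\sigma_2)^2+(\sigma_3-\sigma_4)^2 .\label{in2}
\end{gather}
Only the last inequality needs comment. The imaginary antisymmetric matrix $\sigma^TJ\sigma$ has eigenvalues $\pm p,\pm q$, with $p\ge q\ge0$ and $pq=\sigma_1\sigma_2\sigma_3\sigma_4$. For some real orthonormal pair $n_1,n_2$ we have $p=|(\sigma n_1)^TJ(\sigma n_2)|$. This cannot exceed the area spanned by $\sigma n_1$ and $\sigma n_2$, so $p\le\sigma_1\sigma_2$. At fixed $pq$ the sum $p+q$ grows with $p$. Thus $\Tr(\sigma^TJ\sigma J)\le2(p+q)\le2(\sigma_1\sigma_2+\sigma_3\sigma_4)$, which is (\ref{in2}).

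All three inequalities are saturated by $\sigma=\mathrm{diag}(\sigma_i)$ and $H=(0,0,0,w)^T$. It is therefore enough to minimize
\begin{align}
U={}&\sum_{i\le3}(\sigma_i^2-M^2)^2+(\sigma_4^2+w^2-M^2)^2+\frac{k_++k_-}{2}\sum_i\sigma_i^2\nonumber\\
&-(k_--k_+)(\sigma_1\sigma_2+\sigma_3\sigma_4)-2C\sum_i\sigma_i .\label{Ud}
\end{align}
Every term is a convex function of the five variables $\sigma_i^2,w^2$. Any stationary point at which all five are positive is thus a global minimum.

With $\sigma_1=\sigma_2=a$ and $d=\sigma_3-\sigma_4$, the stationarity conditions are
\be\label{gap}
\begin{aligned}
\sigma_4^2+w^2&=M^2, & 2\sigma_3(M^2-\sigma_3^2)&=k_-d,\\
k_+(\sigma_3+\sigma_4)&=2C+k_-d,\qquad & 2a(M^2-a^2)&=k_+a-C .
\end{aligned}
\ee
Suppose that $k_->C/M$, and choose any $\sigma_3$ slightly below $M$. The equations then give in turn $d>0$, $w>0$, $k_+$ and $a$. As $w\to0$, all $\sigma_i$ tend to $M$ and $k_+$ tends to $C/M$. A small electroweak scale therefore requires
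\be\label{crit}
k_+=C/M+O(w^2).
\ee
In the minimal model this uses up the one tilting parameter.

\medskip\noindent\textit{Quark and gauge boson masses.} At $w=0$, three doublets have mass $M$ and one has mass $\sqrt{M^2+\mu^2}$. The massless lefthanded doublet is proportional to $Mq_L-\sum_\alpha\mu_\alpha P_\alpha Q^\alpha_L$. Using $|P_\alpha H|=w/\sqrt2$ we obtain, at leading order in $w$,
\be\label{mt}
m_{t,b}=\frac{\mu_{t,b}\,w}{\sqrt{2(M^2+\mu^2)}}\,,\qquad \frac{m_b}{m_t}=\frac{\mu_b}{\mu_t}\,.
\ee
Both masses come from one condensate. A small $\mu_b$ is natural, because at $\mu_b=0$ the quark number of the bottom sector is conserved. No second critical coupling has to be tuned.

The gauge boson mass terms are $\Pi_{aa}=4\kappa|t^a\Phi-\Phi t^a|^2$, that is,
\be\label{Pi}
\Pi_{33}=\kappa\,[w^2+2d^2],\qquad
\Pi_{11}=\kappa\,[w^2+2(a-\sigma_3)^2+2(a-\sigma_4)^2].
\ee
So $v^2=4\kappa w^2$ at leading order, and we define $f^2=4\kappa M^2$.

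\medskip\noindent\textit{The Higgs mass.} The potential is invariant under reflection of the axes $1,2$, and under reflection of the axes $1,3$, in both indices of $\Phi$. Only the five fields in (\ref{Ud}) are even under both. Among these, $\sigma_1$ and $\sigma_2$ decouple. With $K_\pm=(k_-\pm k_+)/2$, the squared mass matrix of $(\sigma_3,\sigma_4,w)$ is
\be
\tfrac12U''=\begin{pmatrix}6\sigma_3^2-2M^2+K_+&-K_-&0\\-K_-&4\sigma_4^2+K_+&4\sigma_4w\\0&4\sigma_4w&4w^2\end{pmatrix}.
\ee
At $w=0$ its nonzero eigenvalues are $4M^2+k_\pm$. To order $w^2$ its determinant is $4w^2[2M^2(k_++k_-)+k_+k_-]$. The light eigenvalue is therefore
\be\label{mhgen}
m_h^2=2w^2\left[\frac{k_+}{4M^2+k_+}+\frac{k_-}{4M^2+k_-}\right]+O(w^4).
\ee
In the minimal model (\ref{k}) gives $k_-=\mu^2/2$, and (\ref{crit}) gives $k_+=O(w^2)$. Combining (\ref{mhgen}) with (\ref{mt}) we reach our main result,
\be\label{main}
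\boxed{\;m_h^2=\frac{m_t^2+m_b^2}{2}\,\Big(1-\frac78\sin^2\theta\Big)^{-1}\;}\qquad
\sin^2\theta\equiv\frac{\mu^2}{M^2+\mu^2}\approx\frac{3\ell\,y_t^2}{4\pi^2}\,,
\ee
up to relative corrections of order $v^2/f^2$.

The value $2m_t^2$ of (\ref{cdg}) has been halved twice. The bottom sector doubles the Higgs kinetic term without adding to the symmetry breaking. The tilt then removes one of the two terms in (\ref{mhgen}), and its size is dictated by $v\ll f$.

Eq.~(\ref{main}) holds at the scale $M$, below which the SM applies. We take $M=2$~TeV as a reference point. Let $\lambda=m_h^2/2v^2$. Running the couplings $\lambda=0.126$ and $y_t=0.94$ of \cite{sm} from $m_t$ up to $M$ gives $\lambda\approx0.086$ and $y_t^2\approx0.69$. A shift in $\lambda(M)$ is reduced by a factor of about $0.85$ on the way back down. We then find:
\begin{center}
\begin{tabular}{c|ccc|c}
$\ell$ & 2 & 3 & 4 & observed\\ \hline
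$m_h^2/m_t^2$ at $M$ & 0.55 & 0.58 & 0.61 & 0.50\\
physical $m_h$ (GeV) & 129 & 131 & 133 & 125
\end{tabular}
\end{center}
Below we use $\ell=3$, for which $f=0.95$~TeV and $\mu^2=0.19M^2$.

The antisymmetric part of $\sigma$ contains six more pseudo-Goldstone bosons. By (\ref{U}), a charged singlet has squared mass $k_-\approx(0.6\text{ TeV})^2$. A neutral singlet and a weak triplet have squared mass $k_+$, and $W$ loops raise the triplet further. A mass of $100$~GeV for the neutral singlet, generated by $m_0$, changes $m_h^2$ by less than $3\%$.

\medskip\noindent\textit{Precision measurements.} First set $\mu_b=0$. Then $b_L$ mixes only with a state of the same weak isospin. The field $b_R$ is the null vector of the real matrix $\Phi$, and the antisymmetric generator $t^3$ has zero expectation value on a real vector. Both $Zb\bar b$ couplings thus have their SM values at tree level, for any $v/f$. The corrections are even in $\mu_b$ and vanish at $w=0$, so they are of order $m_b^2/M^2\sim10^{-6}$. This removes the obstruction noted in \cite{CG}.

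The field $\sigma$ contains triplets of the Georgi--Machacek type \cite{GM}, and the tilt splits their VEVs. To leading order in $k_\pm/M^2$, Eq.~(\ref{gap}) gives $d=w^2/2M$ and $a-\sigma_3=(k_--k_+)d/8M^2$. By (\ref{Pi}), the $T$ parameter \cite{PT} receives
\be\label{T1}
\alpha T_{\rm tilt}=\frac{4(a-\sigma_3)(a-\sigma_4)}{w^2}=\frac{(k_--k_+)w^2}{8M^4}\,.
\ee
In the minimal model this equals $m_h^2/4M^2$, with $m_h$ taken at the scale $M$.

The mass $\mu_t$ first contributes at order $\mu_t^4$. As is known for bidoublets \cite{CPSW}, the effect is negative. In the second addendum we derive
\be\label{T2}
\alpha T_{\rm top}=\frac{3m_t^4}{16\pi^2v^2M^2}\Big(\frac{95}{6}-8\ln\frac{M^2}{m_t^2}\Big),\qquad
S=-\frac{2v^2}{3\pi f^2}\,,
\ee
where $S$ is evaluated at $\mu=0$. At the reference point, with a running mass $m_t=150$~GeV in the loop,
\be
T\approx0.10-0.13=-0.03,\qquad S\approx-0.014 .
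\ee
The two terms in $T$ are each uncertain by about $30\%$, and the $O(\mu^2)$ correction to $S$ can be as large as $S$. For comparison, the original scenario gives $T\approx1.3$ at the same $M$ (Eq.~(3.10) of \cite{pop2}). The experimental errors on $S$ and $T$ are below $0.1$ and are strongly correlated \cite{PDG}; we have not made a global fit.

For $\mu\ll M$ the Higgs field moves along $\sigma=M\,\mathrm{diag}(1,1,1,\cos\varphi)$, $w=M\sin\varphi$, and $f\varphi$ is canonically normalized. With $\eta=1-\cos\varphi$, Eq.~(\ref{Pi}) gives $v^2=f^2(2\eta+\eta^2)$, while $m_{t,b}\propto\sin\varphi$. Relative to the SM, the $hWW$ and $hZZ$ couplings are therefore \textit{enhanced}, by $1+v^2/4f^2$. The $ht\bar t$ and $hb\bar b$ couplings are reduced, by $1-v^2/4f^2$.

\medskip\noindent\textit{The gauge structure.} The tilt (\ref{min}) follows from a trio of groups $SU(3)_+\otimes SU(3)_-\otimes SU(3)_0$ with a common coupling $\tilde g$. We assign the new doublets with $J=\pm1$ to $SU(3)_\pm$, and $q_L,t_R,b_R$ to $SU(3)_0$. The light generations belong to a fourth, weaker $SU(3)$. Each factor carries either vector-like doublets or whole generations, so all anomalies cancel. Each factor is asymptotically free, and so is QCD with its $14$ flavors.

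Three equal link VEVs break the trio to its diagonal subgroup, which is Topcolor, and give two precoloron octets of mass $M_{pc}$. The masses $\mu_\alpha$ arise from couplings to these links. After a Fierz rearrangement at large $N_c$, precoloron exchange gives
\be
\frac{\tilde g^2}{M_{pc}^2}\sum_{i,j=\pm,0}\Big(\delta_{ij}-\frac13\Big)(\bar\psi_{Li}\psi_{Rj})(\bar\psi_{Rj}\psi_{Li}).
\ee
The channel $\sigma_+$ joins quarks of the same factor, while $\sigma_-$ and $H$ join quarks of different factors. Hence $G_-=G<G_+$. The tilt required by (\ref{crit}) is weak: $(G_+-G)/G\approx\ell\mu^2/4\Lambda^2\approx0.7\%$.

Topcolor and the fourth $SU(3)$ break to QCD at $\Lambda$. The colorons attract equally in all channels, and we take them to be subcritical. We then \textit{postulate} the $SO(4)_L\otimes SO(5)_R$ invariant operator
\be\label{G5}
\frac{G_5}{4}\sum_{A=1}^4\sum_{I=1}^5\Big(\sum_{\alpha=t,b}\bar Q^\alpha_{LA}\Psi^\alpha_{RI}+h.c.\Big)^2 ,
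\ee
which makes the channel $\Phi$ alone supercritical. If $G_5$ is a finite fraction of $G$, the other channels have masses of order $\Lambda/\sqrt\ell$. They rescale $\mu_\alpha$ and otherwise decouple, leaving (\ref{L}).

\medskip\noindent\textit{Addendum on tuning and accuracy.} Apart from the usual closeness of $G$ to its critical value, the only tuning is (\ref{crit}). In the minimal model it amounts to $k_+/k_-\approx v^2/4f^2\approx2\%$. The top-induced Higgs mass parameter that must be cancelled is $\mu^2/2\approx0.09M^2$. In the model of \cite{CG} at large $N_c$ it is $2y_t^2f^2$, which exceeds $m_X^2$ by (\ref{cg}). At equal mass of the lightest new quark, it is thus more than ten times smaller here. This matters because searches for charge $5/3$ quarks now reach $1.74$~TeV \cite{CMS}. We have not recast those searches for our spectrum.

Eq.~(\ref{main}) is a leading order relation, like $m_h=2m_t$ in the NJL model, and its corrections are not small. Terms of relative order $1/\ell$ depend on the regulator; a $30\%$ change in $\lambda(M)$ moves $m_h$ by about $12$~GeV. We have not computed the scalar loops, which lower $m_h$ in the singlet model \cite{CDG}.

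Electroweak loops depend on their cutoff $M_\rho$, as in \cite{CDG,CG}. They add $B(2\eta+\eta^2)$ to the potential, with $B=3(3g^2+g'^2)M_\rho^2f^2/128\pi^2$. The tilt contributes a multiple of $4\eta-\eta^2$. Readjusting it to cancel the linear term leaves $\frac32B\eta^2$, so that
\be
\delta m_h^2=3Bv^2/f^4\approx(0.1\,vM_\rho/f)^2 .
\ee
For $M_\rho=3f$ this adds about $15$~GeV, and for $M_\rho>4.5f$ it exceeds the leading term. Unequal trio couplings give $G_-\ne G$, which can be used in (\ref{mhgen}) to offset a moderate shift. The Higgs mass is then fitted, and the cancellation in $T$ is weakened.

Two questions stay open. We have not derived the operator (\ref{G5}) from gauge dynamics, whereas the binding forces of the original scenario all come from gauge exchange. Nor have we answered the question raised in \cite{pop1}, why the top Yukawa coupling is close to one: here it is set by $\mu_t/f$.

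\medskip\noindent\textit{Addendum on the oblique parameters.} Set $M=1$, $\mu_b=0$ and $r=\mu_t^2$. Use the background $\sigma=\mathrm{diag}(1,1,1,\cos\varphi)$, $w=s\equiv\sin\varphi$, in which the bottom sector is custodially symmetric. For Euclidean momentum $p$ define
\be
x=p^2,\quad y=x+1,\quad z=y+r,\quad \Delta=xz+\tfrac12rs^2=(x+m_t^2)(x+m_T^2),
\ee
where $m_T$ is the mass of the heaviest top partner. Let $R=(x+\cM^\dagger\cM)^{-1}$ and $N^a=\cM^\dagger t^a\cM$. In the quark loop we write the lefthanded propagator as $(1-\cM R\cM^\dagger)/x$, and use $(t^a)^2=1/4$ on all lefthanded fields. Up to terms independent of $a$,
\be
\Pi_{aa}=-\frac{N_c}{16\pi^2}\int x\,dx\,\Tr\Big[x\,t^aRt^aR+4N^aRt^aR+\frac1xN^aRN^aR\Big].
\ee

On the state of charge $-1/3$ we have $(R,2t^3,2N^3)=(1/z,-1,-1-r)$. On the state of charge $5/3$ we have $(1/y,1,1)$. Order the charge $2/3$ states as the $1/6$ doublet, the $7/6$ doublet and $t_R$. On these,
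\begin{gather}
R=R_0+\frac{yz}{\Delta}R_0uu^TR_0,\quad R_0=\mathrm{diag}\Big(\frac1z,\frac1y,\frac1y\Big),\quad u^T=\Big(\frac{-s}{\sqrt2},\frac{-s}{\sqrt2},\cos\varphi\Big),\nonumber\\
2t^3=\mathrm{diag}(1,-1,0),\qquad
2N^3=\begin{pmatrix}1+r-\eta&0&s/\sqrt2\\0&\eta-1&-s/\sqrt2\\ s/\sqrt2&-s/\sqrt2&0\end{pmatrix}.
\end{gather}
The matrix $2t^1$ joins the states of charge $-1/3$ and $5/3$ to $(1,0,0)$ and $(0,1,0)$ respectively. The matrix $2N^1$ joins them to $(1+r-\eta/2,\,-\eta/2,\,s/\sqrt2)$ and $(-\eta/2,\,1-\eta/2,\,s/\sqrt2)$.

Sorting terms by the power of $1/\Delta$ gives the convergent integral
\be
\Pi_{11}-\Pi_{33}=\frac{N_c}{64\pi^2}\int_0^\infty dx\,\frac{r^2}{y^2z^2}\,(Y_0+Y_1+Y_2),
\ee
where, with $E=xy+z-\eta r$,
\begin{align}
Y_0&=\eta^2/2,\nonumber\\
Y_1&=\frac{s^2}{\Delta}\Big[-2\eta x(y+z)+\eta y\big(x+\tfrac34\eta\big)+z\big(\tfrac12s^2-\tfrac14\eta^2\big)\Big],\\
Y_2&=\frac{s^4}{4\Delta^2}\Big[x^2(y+z)^2-4x(y+z)E+E^2\Big].\nonumber
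\end{align}
We expand to order $r^2s^4\approx4m_t^4$. Let $L=\ln(1/m_t^2)$, so that $\int dx/[(x+m_t^2)y^n]\approx L-\sum_{j<n}1/j$. The three terms give
\begin{align}
\frac{m_t^4}{2}\int\frac{dx}{y^4}&=\frac{m_t^4}6,\nonumber\\
2m_t^4\int\frac{(1-3x)\,dx}{(x+m_t^2)y^4}&=m_t^4\Big(2L-\frac{17}3\Big),\label{three}\\
m_t^4(1-2m_t^2)\int\frac{(4-3y^2)\,dx}{(x+m_t^2)^2y^4}&=m_t^2+m_t^4\Big(\frac{67}3-10L\Big).\nonumber
\end{align}
The term $m_t^2$ is the SM contribution. The rest sums to $m_t^4(101/6-8L)$.

The finite part of the potential also shifts the vacuum. The determinant of $x+\cM^\dagger\cM$ is the product of $(x+a^2)(x+a^2+r)$ and
\be
xy(x+\sigma_3^2)+\tfrac r2\big[xy+(x+\sigma_3^2)(x+s^2)\big].
\ee
The logarithmic derivatives of the determinant with respect to $\sigma_3^2$ and $\sigma_1^2$ differ by $r^2s^2/4yz\Delta$. We integrate this with weight $N_c\,x\,dx/8\pi^2$, and balance it against the term $2\kappa\sum_i(\sigma_i^2-1)^2$. The result is $\sigma_3-a=N_cr^2s^2/512\pi^2\kappa$. By (\ref{Pi}), this adds $-m_t^4$ to the sum (\ref{three}). With $\alpha T=4(\Pi_{11}-\Pi_{33})/v^2$ we obtain the first formula in (\ref{T2}).

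For $S$ we set $r=0$. Consider a current with chiral couplings $g_L,g_R$ to an ordered pair of quarks. In units of $N_c/8\pi^2$, it contributes $(g_L^2+g_R^2)(\ell/3-1/6)+g_Lg_R/3$ to the gauge kinetic term if both quarks have mass $M$. It contributes $g_R^2(\ell/3+1/9)$ if one of them is massless and righthanded.

The generator of the $(12)$ plane joins heavy quarks with $g_L=g_R=1$. That of the $(34)$ plane joins heavy quarks with $g_L=1$, $g_R=\cos\varphi$, and joins a heavy quark to the massless one with $|g_R|=s$. The two kinetic terms thus differ by $2(\eta/3-5s^2/18)\approx-2s^2/9$. Since $t^3$ and $T_R^3$ are half the sum and half the difference of these generators, $S$ is $4\pi$ times this difference. Each sector gives $-N_cs^2/9\pi$, which is the second formula in (\ref{T2}).

\end{document}
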